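\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\hat{o}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
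\title[Characters of admissible representations]{Characters of
admissible representations via $p$-adic Fourier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\neq\Q_p$ be a finite extension of $\Q_p$ and $K$ a finite
extension of $L$. We attach a character to every admissible locally
analytic $K$-representation of an arbitrary locally $L$-analytic
group. It is a continuous $o_K$-valued class function on the compact
elements of the group, it is additive in exact sequences, and it is
the usual trace in finite dimension. Its value at the identity is a
$p$-adic integer, and for induced representations it obeys a fixed
point formula. No such theory exists for $L=\Q_p$ or with
coefficients in $\C_p$. The construction rests on the ramification of
the Schneider-Teitelbaum character variety $\hol_K$ near its
boundary. As an application, rank and determinant have a kernel of
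uncountable rank on $K_0(\hol_K^d)$ for all $d\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a finite extension of $\Q_p$ with ring of integers $o$,
let $K$ be a finite extension of $L$ and let $G$ be a locally
$L$-analytic group. The admissible locally analytic representations
of $G$ over $K$ form an abelian category \cite{ST2}. In contrast to
its smooth and real counterparts, this category has lacked a general
theory of characters. The classical definition breaks down because
distributions do not in general act by operators of trace class. For
reductive $G$, R. Diepholz \cite{Di} has proposed a substitute,
defined on part of a torus by a limit of formal weight expansions. He
treats smooth representations and certain principal series, but does
not assert existence in general.

\vskip8pt

There is in fact a simple obstruction. The difference operator on
$C^{an}(\Z_p,K)$ is surjective with a one dimensional kernel. For
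$G=\Z_p$ no additive invariant can therefore extend even the
dimension. The same happens for $G=o$ with coefficients in $\C_p$.
Indeed, by $p$-adic Fourier theory \cite{ST1} the distribution
algebra $D(o,K)$ is the ring of functions on a curve $\hol_K$ which
becomes an open disc over $\C_p$, and on a disc the ideal of the
origin is principal. However, T. Schmidt \cite{Sch} has proved that
for $L\neq\Q_p$ this ideal has infinite order in the profinite group
$Pic(\hol_K)$, and that $K_0(\hol_K)=\Z\oplus Pic(\hol_K)$. Over $K$
the obstruction thus disappears for the trivial representation of
$o$. Our purpose is to show that it disappears for all
representations of all groups.

\vskip8pt

So let $L\neq\Q_p$. Our main result, Theorem \ref{main}, attaches to
{\it every} admissible representation $V$ a continuous class function
$$\Theta_V: G^c\longrightarrow o_K$$
on the union $G^c$ of the compact open subgroups of $G$. It is
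additive in $V$, equals the trace if $V$ has finite dimension, and is
compatible with Harish-Chandra's character in the smooth case. We do
not assume that $G$ is reductive, or that $V$ has finite length or an
infinitesimal character. Nor are singular elements excluded: each $V$
has a dimension $\Theta_V(1)\in\Z_p$. If $V$ is induced from a finite
dimensional representation $W$ of a cocompact subgroup $H$, and
$g\in G^c$ has only nondegenerate fixed points on $G/H$, we prove
(Theorem \ref{fixed})
\begin{equation}\label{AB}
\Theta_V(g)=\sum_{gxH=xH}
\frac{\tr(x^{-1}gx\,|\,W)}{D(x^{-1}gx)\,|D(x^{-1}gx)|_L},\qquad
D(h):={\det}_L(1-\Ad(h)^{-1}\,|\,\g/\h).
\end{equation}
Here $|.|_L$ is the normalized absolute value of $L$, whose values
are rational numbers. The denominator is the product of the
holomorphic and the smooth denominator of Atiyah-Bott \cite{AB}. The
formula makes our hypothesis visible: $1/(D|D|_L)$ tends $p$-adically
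to zero with $D$ exactly when $L\neq\Q_p$.

\vskip8pt

The character does not determine $V$, but it is strong enough to have
consequences in which it no longer appears. For compact $G$ every
equivariant Fredholm operator on an admissible representation has
index zero. If moreover $\dim G>0$, no nonzero finite dimensional
representation has a finite resolution by finite sums of copies of
$C^{an}(G,K)$. On the geometric side, coherent sheaves on the Stein
space $\hol_K^d$ acquire a $\Z_p$-valued Euler characteristic, as if
this space were proper. For $d=1$ this gives a new proof of the
infinite order statement of \cite{Sch}. For $d\geq 2$ it shows that
the description of $K_0$ by rank and determinant fails.

\vskip8pt

The article is organized as follows. Let $K_n$ be the $n$-th layer of
the cyclotomic $\Z_p$-extension of $K$. Suppose that the identity of
a Banach space is the sum of a finite rank operator $\Pi$ and the
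Galois trace of an operator over $K_n$ of controlled norm. Since the
trace of $K_n/K$ is small, $\tr(g\Pi)$ is then nearly independent of
$\Pi$. Sections \ref{sec-tate} and \ref{sec-cut} develop this remark.
In sect. \ref{sec-fourier} we first prove that $K_n/K$ becomes almost
unramified over all points near the boundary of $\hol_K$. This is the
only use of $L\neq\Q_p$. We then note that, on a small open subgroup
of $G$ and modulo $p^n$, distributions multiply like functions on an
affinoid in $\hol_K^d$. This produces operators $\Pi$ on the Banach
completions of the dual of $V$. A formal model compares the different
completions, and $\Theta_V$ is the limit of the resulting traces.

\vskip8pt

Several ingredients have a history. The ramification estimates use
the methods of Tate \cite{Ta} and Ax \cite{Ax}; the Galois cohomology
of general valued fields is studied by T. He \cite{He}. Cyclotomic
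traces at the torsion points of $\hol_K$ appear in U. Colovi\'c's
recent determination of its bounded functions \cite{Co}. The operator
$\Pi$ is modelled on the remainder of a parametrix in index theory,
and the relation between Euler characteristics and degrees of points
\cite{ELW} served as an algebraic guide. For smooth representations,
$p$-adic limits as in Theorem \ref{main} (v) underlie the $p$-adic
Betti numbers of S. Kionke \cite{Ki}. The presentation of
distribution algebras by crossed products follows K. Ardakov
\cite{Ar}.

\section{Preliminaries on Tate cohomology}\label{sec-tate}

We normalize $|p|=p^{-1}$. For $n\geq 1$ let $K_n$ be the
subextension of degree $p^n$ of the cyclotomic $\Z_p$-extension
$K_\infty/K$, with ring of integers $o_n$ and maximal ideal $\m$. Put
$$\Delta:=\Gal(K_n/K),\qquad \Tr:=\sum_{\sigma\in\Delta}\sigma.$$
Let $r_n^{-1}$ be the absolute value of a prime element of $K_n$ and
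let $\eps_n$ be the operator norm of $\Tr:K_n\to K$. Then
$1<r_n\leq p$ and $r_n\to 1$, while $\eps_n$ decreases to $0$, cf.
\cite{Ta}, \S3.1.

\vskip8pt

Fix $n$. A {\it Galois module} (or {\it algebra}) is an $o_n$-module
(or commutative $o_n$-algebra) with a semilinear $\Delta$-action.
Modules over Galois algebras are understood to carry a compatible
$\Delta$-action. For a bounded complex $Q$ of Galois modules let
$\hat H^*(Q)$ be its Tate hypercohomology with respect to $\Delta$.
It is killed by $p^n$ and invariant under quasi-isomorphisms. Given
an integer $e\geq 0$ we call $Q$ {\it $e$-negligible} if the natural
maps
$$\hat H^*(\m^{i+e}\otimes_{o_n}Q)\longrightarrow
\hat H^*(\m^{i}\otimes_{o_n}Q)$$
vanish for all $i\in\Z$.

\begin{lem}\label{neg}
{\rm (i)} If two terms of a distinguished triangle are $e$- and
$e'$-negligible, the third is $(e+e')$-negligible. In particular, a
complex with $l$ terms, each $1$-negligible, is $l$-negligible.

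{\rm (ii)} Let $R$ be a Galois algebra and
$\eta\in\m^{-1}\otimes R$ with $\Tr\eta=1\otimes 1$. Then every
$R$-module is $1$-negligible.

{\rm (iii)} If $Q$ has torsion free terms and $Q/p^nQ$ is
$e$-negligible, then so is $Q$.
\end{lem}
\begin{proof}
Part (i) is a chase in the long exact sequences. In (ii) the natural
map $\m^{i+1}\otimes Q\to\m^i\otimes Q$ is the sum of the
$\Delta$-conjugates of multiplication by $\eta$. It therefore factors
through an induced module. In (iii) the group
$\hat H^*(\m^i\otimes Q)$ is killed by $p^n$ and so injects into
$\hat H^*(\m^i\otimes Q/p^nQ)$.
\end{proof}

\section{Traces on Galois lattices}\label{sec-cut}

Let $N$ be a $K$-Banach space. A {\it Galois lattice} for $N$ is a
bounded open $\Delta$-stable $o_n$-submodule
$P\subseteq N\otimes_KK_n$. It is the unit ball of a norm with an
orthonormal basis, so $\bar P:=P/p^nP$ is free over $o_n/p^n$. An
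{\it operator} is a continuous $K_n$-linear map, and its norm refers
to the given lattices. The group $\Delta$ acts on operators by
conjugation, the invariants being those defined over $K$. An operator
$T$ of finite rank satisfies $|\tr T|\leq\|T\|$. If $T$ is also
defined over $K$, then for any operator $S$
\begin{equation}\label{basic}
|\tr(T\circ\Tr S)|=|\Tr(\tr(TS))|\leq\eps_n\|T\|\,\|S\|.
\end{equation}
Let $c\geq 1$. A {\it cut-off of size $c$} for $P$ is an operator of
finite rank of the form
$$\Pi=1-\Tr S,\qquad \|S\|\leq c.$$
It is defined over $K$ and $\|\Pi\|\leq c$. Since
$1-\Pi^s=\Tr(S(1+\dots+\Pi^{s-1}))$, the power $\Pi^s$ is a cut-off
of size $c^s$. In this section each space comes with an endomorphism
$g$ which is defined over $K$ and has norm $\leq 1$.

\begin{lem}\label{cut}
{\rm (i)} If $\Pi,\Pi'$ are cut-offs of size $c$ for $P$, then
$|\tr g\Pi-\tr g\Pi'|\leq c^2\eps_n$.

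{\rm (ii)} Let $0\to P_1\to P_2\to P_3\to 0$ be an exact sequence of
Galois lattices compatible with $g$, and let $\Pi_i$ be a cut-off of
size $c$ for $P_i$. Then
$$|\tr g\Pi_1-\tr g\Pi_2+\tr g\Pi_3|\leq c^4\eps_n.$$
\end{lem}
\begin{proof}
For (i) compare both traces with $\tr g\Pi\Pi'$ by (\ref{basic}). For
(ii) write $\Pi_i=1-\Tr S_i$. Split the sequence over $o_n$, ignoring
$\Delta$, and let $S=S_1\oplus S_3$. The operator $T=1-\Tr S$
preserves the subspace spanned by $P_1$ and induces $\Pi_1$ on it and
$\Pi_3$ on the quotient. Hence $T^2=1-\Tr(S(1+T))$ has finite rank.
It is a cut-off of size $c^2$ with
$\tr gT^2=\tr g\Pi_1^2+\tr g\Pi_3^2$. Now apply (i).
\end{proof}

\begin{prop}\label{exist}
Suppose that $\bar P$ is a finitely generated module over a
noetherian Galois algebra $R$. Suppose there are
$f_1,\dots,f_d\in R^\Delta$ such that $R/(f_1,\dots,f_d)$ is finite
and $1\otimes f_i\in\Tr(\m^{-1}\otimes R)$ for all $i$. Then $P$ has
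a cut-off of size $r_n^d$.
\end{prop}
\begin{proof}
Let $Q$ be the quotient of $\End(P)$ by the operators of finite rank.
It is torsion free. Let $\Phi$ be the additive functor
$\Hom_{o_n}(\bar P,\cdot)$ modulo maps with finite image. Using an
orthonormal basis one sees that $\bar Q:=Q/p^nQ$ equals
$\Phi(\bar P)$. In particular it is an $R$-module.

The Koszul complex of $f_1^s,\dots,f_d^s$ on $\bar P$ is a bounded
complex of free $o_n/p^n$-modules with finite homology. It is
therefore homotopy equivalent, over $o_n$, to a complex of finite
modules. Since $\Phi$ kills finite modules, the Koszul complex on
$\bar Q$ is exact. In the limit over $s$ we obtain the exact sequence
of Galois modules
$$0\to\bar Q\to\bigoplus_i\bar Q[f_i^{-1}]\to\dots\to
\bar Q[(f_1\cdots f_d)^{-1}]\to 0.$$
By Lemma \ref{neg} the $d$ terms following $\bar Q$ are
$1$-negligible, so $\bar Q$ and $Q$ are $d$-negligible. The class of
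the identity thus vanishes in $\hat H^0(\m^{-d}\otimes Q)$, which is
the assertion.
\end{proof}

\begin{prop}\label{compare}
Let $\iota:P'\to P$ be a map of Galois lattices commuting with $g$
and let $Q$ be the cone of $\bar P'\to\bar P$. Suppose that
$\Hom_{o_n}(T,Q)$ is $e$-negligible for $T=\bar P$ and $T=\bar P'$.
If $\Pi,\Pi'$ are cut-offs of size $p^e$ for $P,P'$, then
$$|\tr g\Pi-\tr g\Pi'|\leq p^{3e}\eps_n.$$
\end{prop}
\begin{proof}
By Lemma \ref{neg} (iii) the maps $\Hom(P,P')\to\End(P)$ and
$\End(P')\to\Hom(P',P)$ induced by $\iota$ have $e$-negligible cones.
The first fact shows that the class of the identity in
$\hat H^0(\m^{-e}\otimes\End P)$ comes from
$\hat H^0(\m^{-e}\otimes\Hom(P,P'))$. So there is an operator $\rho$
defined over $K$ with
$$1-\iota\rho=\Tr S,\qquad \|\rho\|,\|S\|\leq p^e.$$
Then $\iota(1-\rho\iota)=\Tr(S\iota)$, so $\iota$ kills the class of
$1-\rho\iota$ in $\hat H^0(\m^{-e}\otimes\End P')$. The second fact
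now gives $1-\rho\iota=\Tr S'$ with $\|S'\|\leq p^{2e}$. By
(\ref{basic}) any two neighbours in the list
$$\tr g\Pi',\quad \tr g\Pi'\rho\iota,\quad \tr g\Pi'\rho\Pi\iota,\quad
\tr g\rho\Pi\iota=\tr g\iota\rho\Pi,\quad \tr g\Pi$$
differ by at most $p^{3e}\eps_n$.
\end{proof}

\section{$p$-adic Fourier theory and characters}\label{sec-fourier}

From now on $L\neq\Q_p$. Points of rigid spaces are taken in the
sense of Berkovich \cite{Be}, and $\Hc(x)$ is the completed residue
field at $x$.

\subsection{An affinoid covering}
Let $E$ be an $L$-vector space of dimension $d$ with $o$-lattices
$\La'\subseteq\La$. For $y\in E$ write $t_y$ for its image in
${\rm Sym}(E)\otimes_LK$. Complete this algebra to the Tate algebra
$\Tc(\La')$ in the variables $p^{-2}t_y$, where $y$ runs through a
basis of $\La'$. Letting $y\in\La'$ act by $\exp t_y$ we form
$$A(\La,\La'):=K[\La]\otimes_{K[\La']}\Tc(\La')
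=\bigoplus_{y\in\La/\La'}\delta_y\,\Tc(\La').$$
This algebra arises from $\Tc(\La')$ by adjoining roots of units, so
it is finite \'etale over it. The $\delta_y$, $y\in\La$, span a dense
subspace since $t_y=\log\delta_y$ on $\La'$. Let
$\hat\La_K\cong\hol_K^d$ be the variety of locally $L$-analytic
characters $\chi$ of $\La$, cf. \cite{ST1}, \S2. The spectrum
$X(\La,\La')$ of $A(\La,\La')$ is its affinoid subdomain defined by
$|\chi(y)-1|\leq p^{-2}$ for $y\in\La'$.

A basis of $E$ gives elements $t_1,\dots,t_d$, coordinates
$y_1,\dots,y_d$ and continuous derivations
$\partial_i=\partial/\partial t_i$ of $A(\La,\La')$ with
$\partial_i\delta_y=y_i\delta_y$. The following lemma says that
analytic maps become linear under rescaling.

\begin{lem}\label{rescale}
Let $A_i=A(\La_i,\La_i')$ be attached to lattices in $E_i$, $i=1,2$.
Let $\psi:E_1\to E_2$ and $u:E_1\to K$ be germs of $L$-analytic maps
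at $0$. Suppose that $\psi(0)=0$ and that the linear part $\psi^0$
maps $\La_1$ into $\La_2$ and $\La_1'$ into $\La_2'$, so that it
induces $\psi^0_*:A_1\to A_2$. For large $k$ the rule
$\delta_y\mapsto u(p^ky)\,\delta_{p^{-k}\psi(p^ky)}$ extends to a
continuous linear map $\Psi_k:A_1\to A_2$ of the form
\begin{equation}\label{moyal}
\Psi_k=\sum_{|\beta|\geq 2|\alpha|}c_{\alpha\beta}\,
p^{k(|\beta|-|\alpha|)}\,t^\alpha\,\psi^0_*\,\partial^\beta.
\end{equation}
The $c_{\alpha\beta}\in K$ are independent of $k$, grow at most
exponentially in $|\beta|$, and $c_{00}=u(0)$. In particular
$\Psi_k\to u(0)\psi^0_*$ in operator norm.
\end{lem}
\begin{proof}
Define the coefficients by
$u(y)\exp(t_{\psi(y)-\psi^0(y)})=\sum c_{\alpha\beta}t^\alpha y^\beta$.
They have the stated properties, and $|\beta|\geq 2|\alpha|$ because
$\psi-\psi^0$ vanishes to order two. As
$|\beta|-|\alpha|\geq|\beta|/2$, the series (\ref{moyal}) converges
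in operator norm for large $k$ and has the stated limit. For large
$k$ and all $y\in\La_1$ the element $z=p^{-k}(\psi-\psi^0)(p^ky)$
lies in $\La_2'$. Thus $\delta_z=\exp t_z$, and the series has the
required value on $\delta_y$.
\end{proof}

\subsection{Ramification near the boundary}

\begin{lem}\label{field}
Let $F$ be a complete valued extension of $K$ such that there is a
nontrivial locally $L$-analytic character $\chi:L\to F^\times$. Then
$F\otimes_KK_n$ contains elements of trace one whose spectral norm is
arbitrarily close to $1$.
\end{lem}
\begin{proof}
Let $C$ be a completed algebraic closure of $F$. We first show that
$C(l)$ has a nonzero $\Gal(\bar F/F)$-invariant for some $l\geq 1$.
Let $(a_i)$ be a $\Q_p$-basis of $L$ and $(a_i^*)$ the dual basis for
the trace form. The sequences $w_i=(\chi(p^{-s}a_i))_{s\geq 0}$ are
Galois invariant elements of $1+\m_{C^\flat}$, not all equal to $1$.
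We use two facts about the Fargues-Fontaine curve $X$ of $C^\flat$
over $\Q_p$ (\cite{FF}, \S4.4 and Thm. 6.5.2). The map
$w\mapsto\log[w]$ identifies $1+\m_{C^\flat}$ with $H^0(X,\Os(1))$.
The curve $X\otimes L$ is integral, its points over the point defined
by $C$ correspond to the embeddings $\tau:L\to C$, and their
completed local rings equal $B_{dR}^+(C)$. The nonzero section
$\sum a_i^*\otimes\log[w_i]$ therefore has nonzero germs
$$\ell_\tau=\sum_i\tau(a_i^*)\log[w_i]\in B_{dR}^+(C).$$
Since $\chi$ is $L$-analytic, $\log\chi(a)=ta$ for some $t\in F$. The
image of $\ell_\tau$ in $C$ is thus $t\sum\tau(a_i^*)a_i$, which is
zero for $\tau\neq{\rm id}$. As $L\neq\Q_p$, the Galois invariant
element $\prod_{\tau\neq{\rm id}}\ell_\tau$ has a finite order
$l\geq 1$. Its leading term is the desired invariant.

Put $F_n=FK_n$. The algebra $F\otimes_KK_n$ is a product of copies of
$F_n$. Let $\nu_n$ be the infimum of $|\eta|$ over all $\eta\in F_n$
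with $\Tr_{F_n/F}\eta=1$, that is, the inverse of the operator norm
of this trace. The numbers $\nu_n\geq 1$ increase to a limit
$\nu\leq\infty$, and we must show $\nu=1$. We may assume
$F_\infty\neq F$. Let $\gamma$ be a topological generator of
$\Gal(F_\infty/F)\cong\Z_p$. Raising our invariant to the power
$2(p-1)$ and using the Ax-Sen-Tate theorem we find
$x\in\hat F_\infty^\times$ with $\gamma x=ux$, where $u\in 1+p\Z_p$
has infinite order.

Let $\alpha_n$ be the least constant such that
$${\rm dist}(z,F_n)\leq\alpha_n
\sup_{\sigma\in\Gal(F_\infty/F_n)}|\sigma z-z|$$
for all $z\in F_\infty$, and hence for all $z\in\hat F_\infty$. By
\cite{Ax} we have $\alpha_n\leq p^{p/(p-1)^2}\leq p^2$. We claim that
$\nu_n\leq\alpha_n$ for large $n$. Let $h=[F_n:F]$ and
$\alpha_n<\alpha<p^3$. Choose $x_n\in F_n$ with
$|x_n/x-1|\leq\alpha|u^h-1|$. The element $z=\gamma(x_n)/(ux_n)$ of
$F_n$ has norm $u^{-h}$ over $F$, and $|z-1|\leq\alpha|u^h-1|$. For
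large $n$ the logarithm is isometric in this range. Then
$\log z/\log u^{-h}$ has trace one and absolute value $\leq\alpha$.
This proves the claim, and shows that $\nu$ is finite.

Finally let $z\in F_{n'}$, $n'\geq n$. If $\eta\in F_{n'}$ has trace
one over $F_n$, then
$\Tr_{F_{n'}/F_n}(\eta z)-z=\sum\sigma(\eta)(\sigma z-z)$. Since
operator norms are submultiplicative, the infimum of $|\eta|$ is at
most $\nu_{n'}/\nu_n$. Hence $\alpha_n\leq\nu/\nu_n$. Together with
the claim this gives $\nu^2\leq\nu$, so $\nu=1$.
\end{proof}

We call a point $x$ of a $K$-affinoid {\it $n$-good} if there is
$\eta\in\Hc(x)\otimes_KK_n$ with $\Tr\eta=1$ and spectral norm
$<r_n$. We may approximate $\eta$ by a germ of a function and divide
by the trace. Thus $\eta$ can be chosen to be a function with these
two properties on a rational neighbourhood of $x$. In particular the
$n$-good points form an open set. A point which maps to an $n$-good
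point is itself $n$-good.

\begin{prop}\label{good}
For every $n$ there is $j_n\geq 1$ such that, for all $j\geq j_n$ and
all $\La$, every point of $\hat\La_K$ outside $X(\La,p^{j-1}\La)$ is
$n$-good.
\end{prop}
\begin{proof}
By projecting to the coordinates we may assume $\La=o$. Let $Z_i$ be
the compact set of those points which are not $n$-good and satisfy
$$\max_{a\in o}|\chi(p^{i+1}a)-1|\leq p^{-2}\leq
\max_{a\in o}|\chi(p^{i}a)-1|.$$
It suffices to show $Z_i=\emptyset$ for large $i$. The map
$\chi\mapsto\chi^p$ sends $Z_{i+1}$ into $Z_i$. If the claim fails,
there is therefore a point $(x_i)\in\varprojlim Z_i$. Let $F$ be the
completion of $\bigcup\Hc(x_i)$. The rule
$\chi(p^{-i}a)=\chi_{x_i}(a)$, $a\in o$, defines a nontrivial locally
$L$-analytic character $L\to F^\times$. Lemma \ref{field} provides
$\eta\in F\otimes K_n$ of trace one and norm $<r_n$. Approximating it
over $\Hc(x_i)$ we see that $x_i$ is $n$-good for large $i$, a
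contradiction.
\end{proof}

\begin{lem}\label{param}
Let $j\geq j_n$ and let $B$ be the ring of power-bounded elements in
$A(\La,p^j\La)\otimes_KK_n$. There are
$f_1,\dots,f_d\in B^\Delta\cap\Tr(\m^{-1}B)$ such that
$B/(p,f_1,\dots,f_d)$ is finite.
\end{lem}
\begin{proof}
Write $A=A(\La,p^j\La)$ and $\Tc=\Tc(p^j\La)$. The ring $B$ is finite
over the unit ball of $\Tc$, cf. \cite{BGR}, Cor. 6.4.1/6. Treating
one coordinate at a time, we may thus assume $d=1$ and must find
$f\in\Tc$ of norm one in $\Tr(\m^{-1}B)$. The points above the Gauss
point $\xi$ of $\Tc$ lie outside $X(\La,p^{j-1}\La)$. So
$A\otimes_\Tc\Hc(\xi)\otimes_KK_n$ contains an element $\eta$ of
trace one and spectral norm $<r_n$. The elements of trace one form an
affine space defined over the dense subfield ${\rm Quot}(\Tc)$ of
$\Hc(\xi)$. We may therefore take $\eta=b/f$ with
$b\in A\otimes K_n$ and $f\in\Tc$ of norm one. The spectral norm of
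$b$ is attained above $\xi$, whence $b\in\m^{-1}B$, and $\Tr b=f$.
\end{proof}

\subsection{Distribution algebras}
Let $G$ be a compact locally $L$-analytic group with Lie algebra $\g$
of dimension $d$. Lattices $\La\subset\g$ are assumed to be
$\Ad(G)$-stable. We call $\La$ {\it small} if
$[\La,\La]\subseteq p^3\La$ and the exponential map identifies $\La$,
with the Campbell-Hausdorff law, $G$-equivariantly with an open
normal subgroup $G_\La$. For any $\La$ the lattice $p^k\La$ is small
for large $k$.

For small $\La$ let $U_\La$ be the completion of $U(\g)\otimes_LK$
with respect to the lattice $U(p^{-2}\La)\otimes_oo_K$. The
exponential series gives a homomorphism $\kappa:G_\La\to U_\La^\times$.
We obtain the crossed product
$$D_\La:=K[G]\otimes_{K[G_\La]}U_\La,$$
a noetherian Banach algebra in which $K[G]$ has dense image. The next
lemma is essentially \cite{Ar}, Thm. 6.5.1. We recall the argument
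since $G$ need not be algebraic.

\begin{lem}
The algebras $D_{p^m\La}$ form a Fr\'echet-Stein structure on $D(G,K)$.
\end{lem}
\begin{proof}
View continuous linear forms on $D_{p^m\La}$ as functions on $G$. By
Taylor's formula they are rigid analytic on the cosets of
$G_{p^m\La}$, and they include all functions which are rigid analytic
on the cosets of $G_{p^{m-2}\La}$. Both inclusions are continuous.
Hence $\varprojlim D_{p^m\La}$ and $D(G,K)$ are completions of $K[G]$
for the same topology. The map $U_{p\La}\to U_\La$ is flat on both
sides by \cite{AW}, \S6, so
$K[G]\otimes_{K[G_{p\La}]}U_\La$ is flat over $D_{p\La}$. In this
algebra the elements $h\kappa(h)^{-1}$, $h\in G_\La/G_{p\La}$, form a
finite group which centralizes $U_\La$ and is normalized by $G$.
Their average is a central idempotent, and it cuts out $D_\La$. So
$D_{p\La}\to D_\La$ is flat.
\end{proof}

By \cite{ST2}, \S3, the functor
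$M\mapsto M_\La:=D_\La\otimes_{D(G,K)}M$ is therefore exact, and it
takes coadmissible modules to finitely generated Banach modules. The
space $M_\La$ does not change if $G$ is replaced by an open subgroup
containing $G_\La$.

\begin{lem}\label{star}
Let $\La'\subseteq\La$. For large $k$ the rule
$$\delta_y*_k\delta_z=\delta_{p^{-k}\log(\exp(p^ky)\exp(p^kz))}$$
defines a continuous associative product on $A=A(\La,\La')$, which
tends in norm to the commutative product. Sending $\exp(p^ky)$ to
$\delta_y$ identifies the subalgebra of $D_{p^k\La'}$ generated by
$U_{p^k\La'}$ and $G_{p^k\La}$ with $(A,*_k)$. Conjugation by $G$
corresponds to its linear action on $\La$.
\end{lem}
\begin{proof}
Apply Lemma \ref{rescale} to the Campbell-Hausdorff series and to
$A\hat\otimes A\to A$. Associativity can be checked on the
$\delta_y$. For large $k$ the two products preserve the unit ball of
$A=\bigoplus\delta_y\Tc(\La')$ and agree on it modulo $p$. The
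analytic homomorphism $\exp(p^ky)\mapsto\delta_y$ has the derivative
$p^ky\mapsto t_y$, which extends continuously to $U_{p^k\La'}$. The
two products agree on the closed span of the $\delta_{ay}$, $a\in o$,
so this extension is compatible with $\kappa$. We obtain a
homomorphism from the subalgebra in question to $(A,*_k)$. Modulo $p$
it takes the orthonormal basis formed by coset representatives times
ordered monomials to the analogous basis of $A$. Hence it is
bijective. The last assertion is clear on the $\delta_y$.
\end{proof}

Here and in the next subsection the lower bounds on $k$ depend only
on the lattices in the Lie algebra and on the integers $n,j$, apart
from the standing requirement that $p^k\La$ and $p^k\La'$ be small
for $G$.

\subsection{Approximate characters}
Fix $n$ and $j\geq j_n$. For $K$-valued functions we write
$$\theta\approx\theta'\quad\Longleftrightarrow\quad
\sup|\theta-\theta'|\leq p^{6d+6}\eps_n.$$
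By the ultrametric inequality this is an equivalence relation, so
errors do not accumulate. Let $A=A(\La,p^j\La)$ and let $B$ be as in
Lemma \ref{param}. Let $*$ be the commutative product, or else $*_k$
with $k$ so large that $a*b-ab\in p^nB$ for $a,b\in B$. Then $(B,*)$
is $p$-adically complete with noetherian reduction, hence noetherian.

Let $N$ be a finitely generated $(A,*)$-module with a continuous
semilinear $G$-action. A {\it $B$-lattice} for $N$ is a Galois
lattice which is stable under $B$ and $G$. Such lattices exist since
$G$ is compact and preserves $B$. Being bounded, they are finitely
generated over $B$. By Lemma \ref{param} and Prop. \ref{exist},
applied to $R=B/p^nB$, each of them has a cut-off of size
$r_n^d\leq p^d$.

\begin{prop}\label{approx}
Let $\Pi$ be a cut-off of size $p^d$ for a $B$-lattice for $N$. Up to
$\approx$ the continuous function $g\mapsto\tr g\Pi$ on $G$ depends
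only on $N$, and it is additive in short exact sequences.
\end{prop}
\begin{proof}
Given two $B$-lattices $P,P'$ put $P_s=P+p^sP'$ for $s\in\Z$. This is
$P$ for $s\gg 0$ and a multiple of $P'$ for $s\ll 0$. Since
$pP_s\subseteq P_{s+1}\subseteq P_s$, a cut-off of size $p^d$ for
$P_s$ is one of size $p^{d+1}$ for $P_{s+1}$. So the first assertion
follows from Lemma \ref{cut} (i). For the second choose a $B$-lattice
in the middle term, take the induced lattices in the outer terms and
use Lemma \ref{cut} (ii).
\end{proof}

Now let $M$ be a coadmissible $D(G,K)$-module. By Lemma \ref{star}
the proposition applies to the $(A,*_k)$-module $N=M_{p^{j+k}\La}$.
We denote the resulting function by $\theta(\La,n,j,k)$. The central
point is that it does not depend on the completion of $M$.

\begin{prop}\label{excision}
Let $\La'\subseteq\La$. For all large $k$ and all $M$ we have
$$\theta(\La',n,j,k)\approx\theta(\La,n,j,k).$$
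\end{prop}
\begin{proof}
Let $A'=A(\La,p^j\La')$, with spectrum $X'$, and let $B'$ be the ring
of power-bounded elements in $A'\otimes K_n$. The spectrum $X$ of $A$
is the Weierstrass domain in $X'$ defined by the functions
$\phi_y=p^{-2}(\delta_{p^jy}-1)$, with $y$ in a $\Z_p$-basis of
$\La$. Let $\Gamma$ be the product of $\Delta$ and the stabilizer of
$\La'$ in $GL_o(\La)$.

\vskip4pt

We first construct a formal model, using the commutative product
only. Let $\tilde B\subseteq A'\otimes K_n$ be the inverse image of
$B$. Since $A\otimes K_n$ is the separated completion of
$A'\otimes K_n$ with respect to the ring $B'[(\phi_y)_y]$, this ring
contains $p^l\tilde B$ for some $l$. The ring
$\tilde B/p^l\tilde B=B/p^lB$ is finitely generated. For large $c$
the $\Gamma$-stable fractional ideal $J=\tilde B\cap p^{-c}B'$
therefore satisfies $\tilde B=\bigcup_sJ^s$.

All points of the compact subset $\{\max|\phi_y|\geq 1\}$ of $X'$ are
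$n$-good by Prop. \ref{good}. So $X'$ is the union of $X$ and
finitely many rational subdomains $X_i$ carrying functions
$\eta_i\in\Os(X_i)\otimes K_n$ of trace one and norm $<r_n$. By
Raynaud's theory (\cite{BL}, \S4) there is an open ideal
$I\subseteq B'$ such that, on the formal blow-up of ${\rm Spf}\,B'$
in $I$, each $X_i\otimes K_n$ is the generic fibre of an open subset
over which $\eta_i$ is a section of $\m^{-1}\otimes\Os$. The
stabilizer of $I$ in $\Gamma$ is open. Replacing $I$ by the product
of its conjugates we may assume that it is $\Gamma$-stable. Consider
the graded rings
$$\Rc=\bigoplus_{s\geq 0}I^sJ^s\ \subseteq\
\tilde\Rc=\bigoplus_{s\geq 0}I^s\tilde B.$$
Both are noetherian and generated in degree one. The scheme
$Y=\Proj(\Rc/p^n\Rc)$ is the reduction of the blow-up in $IJ$. It is
quasi-projective of dimension $d$ over $o_n/p^n$. It is the union of
two $\Delta$-stable open subsets: the locus $Y_0$ where $I$ generates
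$IJ$, which corresponds to $X$, and the subset $Y_1$ corresponding to
$\bigcup X_i$.

\vskip4pt

Next we construct lattices. There is $c'$ such that the operators
$p^{c'}\partial_i$ and $p^{c'}t_i$ preserve $B'$, $I$ and $J$. By the
Leibniz rule they preserve all $I^aJ^b$. Formula (\ref{moyal}) shows
that for large $k$
\begin{equation}\label{graded}
v*_kv'-vv'\in p^nI^{a+a'}J^{b+b'}\qquad
\text{for }v\in I^aJ^b,\ v'\in I^{a'}J^{b'},
\end{equation}
simultaneously for all $a,b,a',b'\geq 0$. Thus $\Rc$ and $\tilde\Rc$
are also graded rings for $*_k$, with the same reductions modulo
$p^n$ as before. Let $N'=M_{p^{j+k}\La'}$. This is a finitely
generated $(A',*_k)$-module, and $N=A\otimes_{A'}N'$ with respect to
$*_k$. Choose a Galois lattice $P_0$ for $N'$ which is stable under
$B'$ and $G$, and put
$$\Pc=\bigoplus_s(I^sJ^s)P_0\ \subseteq\
\tilde\Pc=\bigoplus_s(I^s\tilde B)P_0.$$
These are finitely generated graded modules over $(\Rc,*_k)$ and
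$(\tilde\Rc,*_k)$. The Galois lattice $P'=\Pc_s$ is stable under $G$
and $B'$. Since $A(\La',p^j\La')\subseteq A'$, it computes
$\theta(\La',n,j,k)$. The module $\tilde\Pc_s$ is commensurable with
the image of $\tilde B^l$ under a surjection
$(A'\otimes K_n)^l\to N'\otimes K_n$. Its $p$-adic completion $P$ is
therefore a $B$-lattice for $N$, and computes $\theta(\La,n,j,k)$.

\vskip4pt

It remains to verify, for large $s$, the hypothesis of Prop.
\ref{compare} for $P'\to P$ with $e=2d+2$. Let $\Fc$ be the coherent
sheaf on $Y$ defined by $\Pc/p^n\Pc$. If $f\in I$ is placed in degree
one, then by (\ref{graded}) each element of $\tilde\Rc$, resp.
$\tilde\Pc$, is multiplied into $\Rc$, resp. $\Pc$, by a power of
$f$. So both inclusions become bijective after reducing modulo $p^n$
and inverting $f$. Hence $\Proj(\tilde\Rc/p^n\tilde\Rc)=Y_0$, and the
sheaf of $\tilde\Pc/p^n\tilde\Pc$ is $\Fc|_{Y_0}$. For large $s$
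Serre's theorems on graded modules give
$$\bar P'=R\Gamma(Y,\Fc(s)),\qquad \bar P=R\Gamma(Y_0,\Fc(s)).$$
By Mayer-Vietoris the cone $Q$ of $\bar P'\to\bar P$ is
quasi-isomorphic to the cone of
$$R\Gamma(Y_1,\Fc(s))\longrightarrow R\Gamma(Y_0\cap Y_1,\Fc(s)).$$
Each of $Y_1$ and $Y_0\cap Y_1$ is a union of $d+1$ affine open
$\Delta$-stable subsets, because its quotient by $\Delta$ is
quasi-projective of dimension $\leq d$. Let ${\rm Spec}\,R$ be any
$\Delta$-stable affine open subset of $Y_1$. The elements
$f\in R^\Delta$ with $1\otimes f\in\Tr(\m^{-1}\otimes R)$ form an
ideal. It is locally the unit ideal, thanks to the $\eta_i$, and so
contains $1$. Thus Lemma \ref{neg} (ii) applies to all terms of the
two \v Cech complexes. It continues to apply after the exact functor
$\Hom_{o_n}(T,\cdot)$ for $T=\bar P,\bar P'$. By Lemma \ref{neg} (i)
the complex $\Hom_{o_n}(T,Q)$ is $(2d+2)$-negligible.
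\end{proof}

\subsection{Characters}

\begin{prop}\label{limit}
For each coadmissible module $M$ there is a unique continuous
function $\theta_M:G\to K$ such that
$\theta_M\approx\theta(\La,n,j,k)$ for all $\La$, $n$, $j\geq j_n$
and all large $k$. The bound on $k$ is of the kind described after
Lemma \ref{star}; in particular it is independent of $M$.
\end{prop}
\begin{proof}
We have $\theta(p\La,n,j,k)=\theta(\La,n,j,k+1)$. By Prop.
\ref{excision} the function $\theta(\La,n,j,k)$ is therefore, up to
$\approx$, independent of $k$ beyond such a bound, and then also
independent of $\La$.

Let $n'\geq n$ and $j'\geq\max(j,j_{n'})$, and let $k,k'$ be large
with $j+k=j'+k'$. Both triples $(n,j,k)$ and $(n',j',k')$ then refer
to the same Banach space $N$. Let $P'$ be a lattice for the second
triple, with a cut-off $\Pi=1-\Tr_{K_{n'}/K}S$ of size $p^d$. After
rescaling, $A(\La,p^j\La)$ is the subalgebra
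$A(p^{j'-j}\La,p^{j'}\La)$ of $A(\La,p^{j'}\La)$, for both products.
Hence $P=P'\cap(N\otimes K_n)$ is a lattice for the first triple. The
operator $p^d\Tr_{K_{n'}/K_n}S$ preserves $P$, so $\Pi$ is a cut-off
of size $p^d$ for $P$ as well. Thus $\theta(\La,n',j',k')$ and
$\theta(\La,n,j,k)$ differ by at most $p^{6d+6}\eps_n$. Since
$\eps_n\to 0$, these functions converge uniformly, and the limit has
the required property.
\end{proof}

The function $\theta_M$ involves no choices. It is compatible with
isomorphisms of pairs $(G,M)$ and with restriction to open subgroups.
Now let $G$ be any locally $L$-analytic group and $V$ an admissible
representation. By definition the strong dual $V'$, with the
contragredient action, is coadmissible for each compact open
subgroup. For $g\in G^c$ we may therefore put
$$\Theta_V(g):=\theta_{V'}(g^{-1}),$$
computed in any compact open subgroup containing $g$.

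\begin{theo}\label{main}
Let $L\neq\Q_p$, let $K/L$ be finite and let $G$ be a locally
$L$-analytic group. For every admissible locally analytic
representation $V$ of $G$ over $K$ the function $\Theta_V$ on $G^c$
is continuous, invariant under conjugation by $G$, and has the
following properties.
\begin{itemize}
\item[(i)] It is additive in short exact sequences. If $\dim V<\infty$,
then $\Theta_V(g)=\tr(g|V)$.
\item[(ii)] Its values lie in $o_K$, and $\Theta_V(1)\in\Z_p$.
\item[(iii)] It is compatible with restriction to open subgroups and
with finite extensions of $K$. If $\dim W<\infty$, then
$\Theta_{V\otimes W}=\Theta_V\Theta_W$.
\end{itemize}
If $G$ is compact, then moreover:
\begin{itemize}
\item[(iv)] If $V=\Ind_H^GW$ with $H$ open and $W$ admissible, then
$$\Theta_V(g)=\sum_{gxH=xH}\Theta_W(x^{-1}gx).$$
\item[(v)] If $V$ is smooth and $G_m=G_{p^m\La}$, then
$\tr(g|V^{G_m})\to\Theta_V(g)$ uniformly in $g$.
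\item[(vi)] The set of all $\Theta_V$ is relatively compact in
$C(G,o_K)$.
\end{itemize}
\end{theo}
\begin{proof}
Continuity, invariance and compatibility with restriction have just
been noted. For the rest we may assume $G$ compact and argue with
$M=V'$. We use the notation $A,B,N,P,\Pi$ of the previous subsection
and put $m=j+k$.

(i), (v). Additivity follows from Prop. \ref{approx} and the
exactness of $M\mapsto M_\La$. If $N$ has finite dimension we may
take $\Pi=1$. For large $m$ we have $N=M$ if $\dim M<\infty$. If $V$
is smooth, then $\g$ kills $M$ and $N=(V^{G_m})'$, because
$D_{p^m\La}/D_{p^m\La}\g=K[G/G_m]$.

(ii). Choose for each $n$ a cut-off $\Pi_n$ of size $r_n^d$. Then
$|\tr g\Pi_n|\leq r_n^d\to 1$. Let $z=\theta_M(1)$. By Lemma
\ref{cut} (i) we have $\tr\Pi_n^s\to z$ for each fixed $s\geq 1$.
Newton's identities give $\tr\wedge^s\Pi_n\to\binom{z}{s}$, while
$|\tr\wedge^s\Pi_n|\leq r_n^{ds}\to 1$. So all $\binom{z}{s}$ are
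integral, which forces $z\in\Z_p$.

(iii). Let $K'/K$ be finite; we may assume it Galois. Choose a
lattice $P'\subseteq N\otimes_KK'K_n$ for $M\otimes K'$ which is
stable under all of $\Gal(K'K_n/K)$, and a cut-off $\Pi'$ of size
$p^d$ relative to $K'K_n/K'$. Then $[K':K]^{-1}\Tr_{K'/K}\Pi'$ is a
cut-off both for $P'$ and for $P'\cap(N\otimes K_n)$, of size bounded
independently of $n$. Lemma \ref{cut} (i) shows that the two limits
agree.

Let $\dim W<\infty$. For large $m$ the map $g\mapsto g\otimes g|_W$
extends to $D_{p^m\La}\to D_{p^m\La}\otimes\End W$. The adjunction
between tensoring with $W$ and with $W'$ then gives
$(M\otimes W)_{p^m\La}=N\otimes W$. Let $W_0\subset W$ be a
$G$-stable lattice. Lemma \ref{rescale}, with $\psi={\rm id}$ and $u$
a matrix coefficient of $W$, shows that $P\otimes W_0$ is a
$B$-lattice for large $k$. It has the cut-off $\Pi\otimes 1$.

(iv). Take $k$ so large that $G_{p^k\La}\subseteq H$. If $P$ is a
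$B$-lattice for the completion of $W'$, with cut-off $\Pi$, then
$\bigoplus xP$ is one for the completion of $V'$, with cut-off
$\bigoplus x\Pi x^{-1}$. Here $x$ runs through representatives of
$G/H$. Only the summands fixed by $g$ contribute to the trace.

(vi). For given $n$ the same $j,k$ serve for all $M$. If
$h\in G_{m+l}$, then $h-1\in p^lB$ and so
$|\tr gh\Pi-\tr g\Pi|\leq p^{d-l}$. Hence the functions $\theta_M$
are equicontinuous. Their values lie in the compact set $o_K$.
\end{proof}

Remark: Let $G$ be reductive, $V$ smooth of finite length and
$g\in G^c$ regular semisimple. Then $\tr(g|V^{G_m})$ is the average
of Harish-Chandra's locally constant character over $gG_m$. By (v)
the latter character agrees with $\Theta_V$ at $g$.

\subsection{Induced representations}
Let $H\subseteq G$ be a closed locally $L$-analytic subgroup with Lie
algebra $\h$ such that $G/H$ is compact, and let $W$ be a finite
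dimensional locally analytic representation of $H$ over $K$. Let
$V=\Ind_H^GW$ be the admissible representation, by left translation,
on the locally analytic functions $f:G\to W$ with
$f(xh)=h^{-1}f(x)$. A fixed point $xH$ of $g$ is {\it nondegenerate}
if $D(x^{-1}gx)\neq 0$. Such a point is isolated among the fixed
points.

\begin{theo}\label{fixed}
If all fixed points of $g\in G^c$ on $G/H$ are nondegenerate, then
$\Theta_V(g)$ is given by the finite sum {\rm(\ref{AB})}.
\end{theo}
\begin{proof}
Decomposing $G/H$ into orbits of a compact open subgroup containing
$g$ we may assume $G$ compact. Put $G_k=G_{p^k\La}$. For a $g$-stable
compact open subset $\Omega\subseteq G/H$ the functions supported
over $\Omega$ form an admissible representation $V(\Omega)$ of
$\langle g,G_k\rangle$ for large $k$. If $g$ has no fixed point in
$\Omega$, then for large $k$ it fixes no $G_k$-orbit in $\Omega$, and
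$\Theta_{V(\Omega)}(g)=0$ by Theorem \ref{main} (iv). Hence
$\Theta_V(g)$ is the sum of the contributions of the orbits $G_kxH/H$
of the fixed points, for any large $k$. We compute one of them and
may assume $x=1$, so that $g\in H$.

Let $M^{(k)}$ be the dual of $V(G_kH/H)$. Choose a complement
$\bar\La$ of $\La\cap\h$ in $\La$ and identify it with the image of
$\La$ in $\g/\h$. On it $\Ad(g)^{-1}$ induces an automorphism
$\gamma$. For large $k$ the chart $y\mapsto\exp(p^ky)H$ identifies
$M^{(k)}$ with $D(\bar\La,K)\otimes W'$. For $z\in\g$ and
$y\in L\bar\La$ near zero we have
$$\exp z\exp y=\exp(\psi(z,y))\,b(z,y),\qquad
g^{-1}\exp y=\exp(\psi'(y))\,b'(y)$$
with analytic germs $\psi,\psi'$ into $L\bar\La$ and $b,b'$ into $H$.
The linear parts of $\psi$ and $\psi'$ are $(z\bmod\h)+y$ and
$\gamma$. Moreover $b(0,0)=1$ and $b'(0)=g^{-1}$.

Fix $n$ and a large $j$. Let $\bar A=A(\bar\La,p^j\bar\La)$, let
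$\bar B$ be the associated ring as in Lemma \ref{param}, and let
$\bar\Pi$ be a cut-off of size $p^d$ for the lattice $\bar B$. By
Lemma \ref{rescale} the actions of $G_k$ and $g$ extend, for large
$k$, to actions of $(A,*_k)$ and $g$ on $\bar A\otimes W'$. As
$k\to\infty$ the action of $A$ converges in norm to the commutative
one through $A\to\bar A$. Likewise $g^{-1}$ converges to
$\gamma\otimes{}^tg$. The resulting map
$M^{(k)}_{p^{j+k}\La}\to\bar A\otimes W'$ is bijective, because
$a\otimes\lambda\mapsto a(\delta_0\otimes\lambda)$ for
$a\in\bar A\subseteq A$ is a continuous section with dense image.

Let $W_0'\subset W'$ be an $H$-stable lattice. For large $k$ it
follows that $\bar B\otimes W_0'$ is a $B$-lattice for the group
$\langle g,G_k\rangle$, with cut-off $\bar\Pi\otimes 1$. The bound in
Prop. \ref{limit} is the same for all these groups. So for large $k$
$$\theta_{M^{(k)}}(g^{-1})\approx\tr(\gamma\bar\Pi)\,\tr(g|W).$$
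Finally, the Koszul complex $\bar A\otimes\wedge^\bullet(\g/\h)$ of
the elements $t_y$ is a $GL_o(\bar\La)$-equivariant resolution of
$K[\bar\La/p^j\bar\La]$. Prop. \ref{approx} for the commutative
product yields
$$\tr(\gamma\bar\Pi)\,\det(1-\gamma)\approx
\#(\bar\La/p^j\bar\La)^\gamma=|\det(1-\gamma)|_L^{-1},$$
the equality holding since $j$ is large. As $\det(1-\gamma)=D(g)$,
the assertion follows on letting $n\to\infty$.
\end{proof}

Example: Let $G=GL_2(L)$ and let $H$ be a Borel subgroup. Elliptic
elements have no fixed points on $G/H$ and accumulate at $1$. By
continuity all principal series have dimension $\Theta_V(1)=0$. The
locally analytic Steinberg representation
$C^{an}(\mathbb{P}^1(L),K)/K$ has dimension $-1$, and its character
equals $-1$ on the elliptic elements of $G^c$.

\subsection{Grothendieck groups}
We end with the applications announced in the introduction.

\begin{prop}
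Let $G$ be compact.

{\rm (i)} If a continuous $G$-endomorphism of an admissible
representation has finite dimensional kernel and cokernel, then these
two have the same semisimplification.

{\rm (ii)} If $\dim G>0$, no nonzero finite dimensional
representation has a finite resolution by representations of the form
$C^{an}(G,K)^l$.
\end{prop}
\begin{proof}
In (i) kernel and cokernel have the same trace function by Theorem
\ref{main} (i). For (ii) note that $C^{an}(G,K)$ is induced from
every open normal subgroup. By Theorem \ref{main} (iv) its character
vanishes away from $1$, and by continuity it vanishes identically. A
representation with such a resolution therefore has dimension zero.
\end{proof}

Now let $X=\hol_K^d$, so that $\Os(X)=D(o^d,K)$ by \cite{ST1}, Thm.
2.3. Taking global sections is an exact functor from coherent sheaves
on $X$ to coadmissible modules. On the Grothendieck group of vector
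bundles we obtain a homomorphism
$$\theta:K_0(X)\longrightarrow C(o^d,o_K).$$
Its value at the origin is an Euler characteristic $K_0(X)\to\Z_p$.
It vanishes on $\Os_X$ for $d\geq 1$. For $x\in X(K)$ let $\Ic_{x,i}$
be the invertible ideal sheaf of the $i$-th coordinate hypersurface
through $x$, and put $[x]:=\prod_i(1-[\Ic_{x,i}])$.

\begin{prop}
The classes $[x]$, $x\in X(K)$, are linearly independent in $K_0(X)$.
For $d\geq 2$ the kernel of
$${\rm rk}\oplus\det:K_0(\hol_K^d)\longrightarrow
\Z\oplus Pic(\hol_K^d)$$
contains a free abelian group of uncountable rank.
\end{prop}
\begin{proof}
The Koszul complex of $\bigoplus_i\Ic_{x,i}\to\Os_X$ has class $[x]$
and resolves the structure sheaf of $x$. Hence $\theta([x])$ is the
character $\chi_x:o^d\to K^\times$ corresponding to $x$, and distinct
characters are linearly independent. The set $X(K)$ is uncountable,
as it contains $y\mapsto\exp(ty_1)$ for all $t\in p^2o_K$. For
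$d\geq 2$ the class $[x]$ is a product of two classes of rank zero,
so its rank and determinant are trivial.
\end{proof}

Remark: For $d=1$ we have $K_0(X)=\Z\oplus Pic(X)$ by \cite{Sch}. The
Euler characteristic thus becomes a degree $Pic(\hol_K)\to\Z_p$. The
ideal of the origin has degree $-1$, which explains why its order is
infinite.

\end{document}
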